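\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\underline{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cech}{\check{\mathcal{C}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\Spec}{Spec}
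\DeclareMathOperator{\cl}{cl}

\title{Sequences that are Regular on a Module but on No Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequences $x_1,\ldots,x_d$ in a ring $R$ that become regular on some
$R$-module. Hochster and Huneke asked whether such a sequence must also become
regular on some $R$-algebra.

We show that the answer is no. For every field of positive characteristic and
every $d\ge 5$, we give a counterexample in an explicit graded complete
intersection that is a unique factorization domain. An equation in Witt vectors
of length two rules out all algebras. The module comes from R.G.'s symmetric
power construction of big Cohen-Macaulay algebras, with tensor powers in place
of symmetric powers. Using symmetric powers themselves, we prove that the answer
is yes over every ring when $d\le 3$.
\end{abstract}

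\section{Introduction}

Hochster introduced big Cohen-Macaulay modules in order to treat a system of
parameters as though it were a regular sequence \cite{Ho75}. Many applications
call for an algebra with the same property. Such algebras were constructed by
Hochster and Huneke in equal characteristic \cite{HH92,HH95} and by Andr\'e in
mixed characteristic \cite{An18}. None of these proofs produces the algebra from
a given module.

Dietz identified the properties of a closure operation that are needed to build a
big Cohen-Macaulay module \cite{Di10}, and R.G.\ found what must be added to
obtain an algebra \cite{RG18}. Her idea is to take a module $N$ with a marked
element $e$, and to control the algebra $\Sym(N)/(1-e)$ through the symmetric
powers $\Sym^r(N)$ that approximate it. Her Algebra Axiom guarantees that $e$
stays out of the image of the maximal ideal along the way. It has since been
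applied to symbolic powers of ideals \cite{Mu22}.

In \cite{HH09}, Hochster and Huneke considered the passage from modules to
algebras for an arbitrary sequence $\x=x_1,\ldots,x_d$ in a ring $R$. They call
$\x$ a \textit{latent regular sequence} if it is regular on some $R$-algebra, and
a \textit{latent regular sequence for modules} if it is regular on some
$R$-module. They asked whether the two notions agree. A positive answer would
mean that an algebra $S$ over a local ring maps to a big Cohen-Macaulay algebra
whenever $S$ acts on a big Cohen-Macaulay module. The closest result we know is
Hochster's theorem that solid algebras over a complete local domain of dimension
two map to big Cohen-Macaulay algebras \cite{Ho94}. Hochster and Zhang answered
several other questions from \cite{HH09} in \cite{HZ18}, but to our knowledge
this one has remained open.

We answer it in the negative. We prove:

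\begin{introthm}[Theorem~\ref{main}, Theorem~\ref{short}]\leavevmode
\begin{enumerate}
\item Let $k$ be a field of characteristic $p>0$ and let $d\ge 5$. There is a
finitely generated graded $k$-algebra $T$, which is a complete intersection and a
unique factorization domain, with homogeneous elements $x_1,\ldots,x_d$ that form
a regular sequence on a graded $T$-module but on no $T$-algebra.
\item Over any ring, a latent regular sequence for modules of length at most $3$
is a latent regular sequence.
\end{enumerate}
\end{introthm}

We do not decide the case $d=4$, or the case of $\mathbb{Q}$-algebras with
$d\ge 4$.

In Section~\ref{shortsection} we prove (2), by showing that maps to the given
module extend from each symmetric power of a modification to the next. It follows
that in dimension at most $3$, the smallest big Cohen-Macaulay module closure is
an algebra closure.

In Section~\ref{examplesection} we prove (1). The ring $T$ is designed so that
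the top local cohomology class of $\x$ is the Witt vector Bockstein
\cite{Se58} of a class of lower degree. A commutative algebra that kills the lower
class has to kill its Bockstein as well. We kill the lower class in the
noncommutative algebra $\Tens(N)/(1-e)$ instead, and use a grading to see that the
top class survives. Two of our tools come from topology. The algebra
$\Tens(N)/(1-e)$ is an analogue of James's reduced product \cite{Ja55}, and
killing cohomology by adjoining variables goes back to Sullivan \cite{Su77}; see
\cite{To06} for cosimplicial rings. The polynomial that describes the carry in a
sum of Witt vectors also appears in Singh's example of $p$-torsion in local
cohomology \cite{Si00}.

\section{Background}
\label{background}

Rings and algebras are commutative with identity, unless they are called
associative. They need not be Noetherian, and modules need not be finitely
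generated. We write $\x^t$ for $x_1^t,\ldots,x_d^t$.

\begin{defn}
A sequence $\x$ is \textit{weakly regular} on $M$ if $x_{j+1}$ is a
non-zerodivisor on $M/(x_1,\ldots,x_j)M$ for $0\le j<d$. It is \textit{regular} on
$M$ if in addition $(\x)M\neq M$. A module or algebra over a Noetherian local ring
is \textit{big Cohen-Macaulay} if every system of parameters is regular on it.
\end{defn}

\begin{lemma}
\label{standard}
Let $\x$ be a sequence in $R$ and let $M$ be an $R$-module.
\begin{enumerate}
\item If $\x$ is regular on $M$, then for all $t\ge1$ the Koszul homology
$H_1(\x^t;M)$ is zero, and $(x_1\cdots x_d)^{t-1}M\not\subseteq(\x^t)M$.
\item Suppose that $M\ne0$ is nonnegatively graded and that the $x_i$ are
homogeneous of positive degree. If $H_1(\x;M)=0$, then $\x$ is regular on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Z[X_1,\ldots,X_d]$ act on $M$ through $\x$. In (1), the Koszul
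complex shows that $\Tor_i^\Lambda(\Lambda/(\underline X),M)=0$ for $i>0$. The
same then holds for any module with a finite filtration by copies of
$\Lambda/(\underline X)$. Apply this to $\Lambda/(\underline X^t)$, and to the
cokernel of the injection $\Lambda/(\underline X)\to\Lambda/(\underline X^t)$
given by $(X_1\cdots X_d)^{t-1}$. Part (2) follows from the long exact sequences
of Koszul homology and the graded Nakayama lemma.
\end{proof}

\begin{defn}[\cite{HH95}]
Let $S$ be an $R$-algebra, and suppose that $u\in S$ satisfies
$x_{j+1}u\in(x_1,\ldots,x_j)S$, where $0\le j<d$. The corresponding
\textit{algebra modification} of $S$ is
\[S[a_1,\ldots,a_j]/(u-x_1a_1-\cdots-x_ja_j).\]
\end{defn}

\begin{remark}
\label{finite}
Make all possible modifications at once, repeat this countably many times, and
let $B$ be the direct limit. Then $\x$ is weakly regular on $B$. Any finite set of
equations in $B$ involves only finitely many modifications, each of which depends
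on finitely many earlier ones. So the equations already hold in an algebra $R_r$
obtained from $R$ by a finite sequence of modifications. In particular, if
$(\x)R_r\ne R_r$ for all such $R_r$, then $\x$ is a latent regular sequence.
\end{remark}

\begin{notation}
\label{witt}
For a ring $S$ of characteristic $p$, let $W(S)$ be the ring of Witt vectors of
length two. Its elements are pairs $(a_0,a_1)$, with
\[(a_0,a_1)+(b_0,b_1)=(a_0+b_0,\ a_1+b_1-\sigma(a_0,b_0)),\qquad
\sigma(a,b)=\tfrac1p\bigl((a+b)^p-a^p-b^p\bigr).\]
Put $[r]=(r,0)$ and $V(r)=(0,r)$. Then $V$ is additive, its image is an ideal,
and
\[[r](a_0,a_1)=(ra_0,r^pa_1),\qquad p\cdot(a_0,a_1)=(0,a_0^p).\]
If $S$ is $\Z$-graded, we call the degree of a homogeneous element its
\textit{weight}. We say that $(a_0,a_1)$ has weight $s$ if $a_0$ has weight $s$
and $a_1$ has weight $ps$. The Witt vectors of weight $s$ form a subgroup, and
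weights add under multiplication.
\end{notation}

\begin{notation}
\label{cosimplicial}
We use the Dold--Kan and Eilenberg--Zilber theorems in their cosimplicial form
\cite[Sections~8.4 and 8.5]{We94}. For a cosimplicial abelian group $X$, let
$N^rX\subseteq X^r$ be the intersection of the kernels of the codegeneracies, and
let $\delta$ be the alternating sum of the cofaces $d^i$. The complexes
$(NX,\delta)$ and $(X,\delta)$ have the same cohomology $H^*(X)$. Tensor products
of cosimplicial objects are taken termwise. For cosimplicial vector spaces over a
field we have
\[H^*(X\otimes Y)\cong H^*(X)\otimes H^*(Y).\]

For $m\ge0$, let $S^m$ and $D^m$ be the cosimplicial abelian groups whose
normalized complexes are $\Z$ in degree $m$, and $\Z\xrightarrow{1}\Z$ in degrees
$m$ and $m+1$. Their terms are free of finite rank, and the sequence
\[0\to S^{m+1}\to D^m\to S^m\to0\]
is exact and termwise split. A map $D^m\to X$ is the same as an element of $N^mX$,
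and a map $S^m\to X$ is the same as a cocycle in $N^mX$. The terms of $S^m$ vanish
below degree $m$. Its term in degree $m$ is generated by one element $\iota$. Its
term in degree $m+1$ has generators $d^0\iota,\ldots,d^{m+1}\iota$ and the single
relation $\sum(-1)^id^i\iota=0$.
\end{notation}

\section{Symmetric powers and sequences of length at most three}
\label{shortsection}

Suppose that $x_3u\in(x_1,x_2)R$, and put $f=u-x_1a-x_2b\in R[a,b]$. The algebra
modification $R[a,b]/(f)$ is the direct limit of the modules
\[F_r=R[a,b]_{\le r}\big/f\,R[a,b]_{\le r-1}.\]
Here $F_1$ is a module modification of $R$, and $F_r\cong\Sym^r(F_1)$. The next
lemma plays the role of the Algebra Axiom of \cite{RG18}.

\begin{lemma}
\label{extend}
Suppose that $x_1,x_2,x_3$ is weakly regular on $M$. Then for all $r\ge0$, the
restriction map $\Hom_R(F_{r+1},M)\to\Hom_R(F_r,M)$ is surjective, and its kernel
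is isomorphic to $M$.
\end{lemma}

\begin{proof}
A map $F_r\to M$ is a family $(m_{ij})_{i+j\le r}$ of elements of $M$ such that
\[um_{ij}=x_1m_{i+1,j}+x_2m_{i,j+1}\qquad\text{for } i+j<r.\]
To extend it to $F_{r+1}$, we must write $(um_{i,r-i})_{0\le i\le r}$ as a value of
\[\varphi:M^{r+2}\to M^{r+1},\qquad
(n_0,\ldots,n_{r+1})\mapsto(x_1n_{i+1}+x_2n_i)_{0\le i\le r}.\]
So the restriction map has kernel $\ker\varphi$, and its cokernel embeds in the
cokernel of $\varphi$.

Let $\Lambda=\Z[X_1,X_2]$. The dual of the Hilbert--Burch resolution of
$\Lambda/(X_1,X_2)^{r+1}$ is an exact sequence
\[0\to\Lambda\to\Lambda^{r+2}\to\Lambda^{r+1}\to C\to0,\qquad
C=\Ext^2_\Lambda(\Lambda/(X_1,X_2)^{r+1},\Lambda),\]
whose middle map induces $\varphi$. The module $C$ has a finite filtration by
copies of $\Lambda/(X_1,X_2)$, and $x_1,x_2$ is weakly regular on $M$. Hence the
sequence remains exact after tensoring with $M$, and $C\otimes M$ has a finite
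filtration by copies of $M/(x_1,x_2)M$. Thus $\ker\varphi\cong M$, and $x_3$ is a
non-zerodivisor on the cokernel of $\varphi$.

It now suffices to prove surjectivity after inverting $x_3$. Since the $F_r$ are
finitely presented, we may assume that $u=x_1a_0+x_2b_0$ with $a_0,b_0\in R$. Then
$f$ is a linear form in the variables $a-a_0$ and $b-b_0$. So $R[a,b]/(f)$ is
graded, $F_r$ is the sum of its components of degree at most $r$, and
$F_r\to F_{r+1}$ splits.
\end{proof}

\begin{prop}
\label{coinduce}
Let $j\le2$, let $R'$ be the algebra modification of $R$ for a relation
$x_{j+1}u\in(x_1,\ldots,x_j)R$, and suppose that $x_1,\ldots,x_{j+1}$ is weakly
regular on $M$. Let $M'$ be the $R'$-module $\Hom_R(R',M)$. Then evaluation at $1$
maps $M'$ onto $M$, and every sequence in $R$ that is weakly regular on $M$ is
weakly regular on $M'$.
\end{prop}

\begin{proof}
If $j=0$, then $uM=0$ and $M'\cong M$. If $j=1$, then $uM\subseteq x_1M$ and $x_1$
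is a non-zerodivisor on $M$. An element of $M'$ is a sequence $(m_i)$ with
$um_i=x_1m_{i+1}$, so again $M'\cong M$.

Let $j=2$. By Lemma~\ref{extend}, $M'$ is the inverse limit of a system of
surjections $M_{r+1}\to M_r$ in which $M_0$ and all the kernels are isomorphic to
$M$. In particular $M'\to M$ is onto. If $y$ is a non-zerodivisor on $M$, then it
is a non-zerodivisor on each $M_r$, and hence on $M'$. By the Mittag-Leffler
condition, $M'/yM'=\varprojlim M_r/yM_r$. This is a system of the same kind with
$M/yM$ in place of $M$, so the result follows by induction on the length of the
sequence.
\end{proof}

\begin{thm}
\label{short}
If $d\le3$ and $x_1,\ldots,x_d\in R$ is regular on some $R$-module $M$, then it is
regular on some $R$-algebra.
\end{thm}

\begin{proof}
Let $R=R_0\to R_1\to\cdots\to R_r$ be a sequence of algebra modifications. We have
\[\Hom_R(R_{i+1},M)=\Hom_{R_i}\bigl(R_{i+1},\Hom_R(R_i,M)\bigr).\]
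By Proposition~\ref{coinduce} and induction, $\x$ is weakly regular on
$\Hom_R(R_r,M)$, and this module maps onto $M$. Since $(\x)M\ne M$, it follows
that $(\x)R_r\ne R_r$. Now apply Remark~\ref{finite}.
\end{proof}

Recall from \cite{RG16} the closure operation $\cl_M$ of a module $M$. For finitely
generated modules $L'\subseteq L$, an element $z\in L$ is in the closure of $L'$
if $m\otimes z=0$ in $M\otimes L/L'$ for all $m\in M$.

\begin{corollary}
Let $R$ be a Noetherian local ring of dimension at most $3$, and let $B$ be
obtained as in Remark~\ref{finite}, using all systems of parameters. Then
$\cl_B\subseteq\cl_M$ for every big Cohen-Macaulay module $M$. Hence the smallest
big Cohen-Macaulay module closure on $R$ is a big Cohen-Macaulay algebra closure.
\end{corollary}

\begin{proof}
If $1\otimes z=0$ in $B\otimes L/L'$, then the same is true over some $R_r$. As in
the last proof, for each $m\in M$ there is an $R$-linear map $R_r\to M$ with
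$1\mapsto m$. So $m\otimes z=0$. Taking $L/L'$ to be the residue field shows that
$B$ is big Cohen-Macaulay.
\end{proof}

\section{A counterexample in characteristic $p>0$}
\label{examplesection}

In this section $k$ is a field of characteristic $p>0$ and $d\ge5$. Let
$A=k[x_1,\ldots,x_d]$, where each $x_i$ has weight $1$. The Witt vector
\[c=V\bigl((x_1\cdots x_d)^{p(d-1)}\bigr)\in W(A)\]
has weight $d(d-1)$.

\subsection{The ring}

\begin{defn}
\label{ring}
Let $T$ be the quotient of $A[u_1,\ldots,u_d,w_1,\ldots,w_d]$ by the two equations
that express the identity
\begin{equation}
\label{wittequation}
\sum_{i=1}^d[x_i^d]\,U_i=c,\qquad U_i=(u_i,w_i),
\end{equation}
of Witt vectors. We grade $T$ by giving each $U_i$ weight $d(d-2)$.
\end{defn}

\begin{eg}
When $p=2$ and $d=5$, the two equations are
\[\sum_i x_i^5u_i=0,\qquad
\sum_i x_i^{10}w_i+\sum_{i<j}x_i^5x_j^5u_iu_j=(x_1x_2x_3x_4x_5)^8.\]
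\end{eg}

\begin{prop}
\label{ufd}
The ring $T$ is a complete intersection of dimension $3d-2$ and a unique
factorization domain.
\end{prop}

\begin{proof}
After inverting $x_i$, we can solve \eqref{wittequation} for $U_i$. So $T_{x_i}$ is
obtained by inverting $x_i$ in a polynomial ring in the remaining $3d-2$
variables. The ring $T/(\x)T=k[\underline u,\underline w]$ has dimension
$2d\le3d-5$. It follows that $T$ and $T/x_1T$ are complete intersections, of
dimensions $3d-2$ and $3d-3$, that are regular in codimension one. They are
therefore normal, and they are domains because they are positively graded over
$k$. Since $x_1$ is prime and $T_{x_1}$ is a unique factorization domain, so is
$T$.
\end{proof}

\begin{prop}
\label{noalgebra}
The sequence $\x$ is not regular on any $T$-algebra.
\end{prop}

\begin{proof}
Suppose that $\x$ is regular on a $T$-algebra $S$. The first component of
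\eqref{wittequation} says that $\sum x_i^du_i=0$. By Lemma~\ref{standard}, there is
an alternating matrix $(v_{ij})$ over $S$ with $u_i=\sum_jx_j^dv_{ij}$. Lift it to
an alternating matrix $(\tilde v_{ij})$ over $W(S)$. The Witt vector
$U_i-\sum_j[x_j^d]\tilde v_{ij}$ has first component zero, so it equals $V(w_i')$
for some $w_i'\in S$. As $\sum_{i,j}[x_i^d][x_j^d]\tilde v_{ij}=0$, we get
\[c=\sum_i[x_i^d]\,V(w_i')=V\Bigl(\sum_ix_i^{pd}w_i'\Bigr).\]
Thus $(x_1\cdots x_d)^{pd-p}\in(\x^{pd})S$, which contradicts
Lemma~\ref{standard}.
\end{proof}

It remains to construct a module. From now on, all cosimplicial $k$-algebras and
modules are graded by weight, and the word \textit{degree} refers to the
cosimplicial or cohomological degree. Tensor products of $k$-vector spaces are over
$k$ unless marked otherwise.

\subsection{Adjoining Witt cochains}

For a free abelian group $L$ of finite rank, let $\cO(L)$ be the $k$-algebra that
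represents the functor $S\mapsto\Hom(L,W(S))$. It is a polynomial ring with two
variables $a_0,a_1$ for each element of a basis of $L$, and it is a covariant
functor of $L$. We give $a_0$ \textit{order} $1$ and $a_1$ order $p$. This is the
grading defined by multiplication by the Witt vectors $[\lambda]$, so it is
preserved by all maps $\cO(L)\to\cO(L')$ induced by maps $L\to L'$.

We obtain cosimplicial $k$-algebras $\cO(D^m)$ and $P_m=\cO(S^m)$. Write
$P_m=\bigoplus_{\rho\ge0}P_{m,\rho}$ for the decomposition by order. Note that
$P_{m,0}=k$.

\begin{lemma}
\label{adjoin}
Let $\cC$ be a cosimplicial $k$-algebra, let $m\ge0$, and let
$z\in N^{m+1}W(\cC)$ be a cocycle of weight $s$. There is a cosimplicial
$\cC$-algebra $\cC[y]$ with the following properties.
\begin{enumerate}
\item There is an element $y\in N^mW(\cC[y])$ of weight $s$ with $\delta y=z$.
\item The algebra $\cC[y]$ is the union of cosimplicial $\cC$-submodules
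$\cC=G_0\subseteq G_1\subseteq\cdots$, the inclusions are termwise split, and
\[G_\rho/G_{\rho-1}\cong\cC\otimes P_{m,\rho},\]
where $P_{m,\rho}$ is placed in weight $\rho s$.
\item If $y=(y',y'')$, then $(y')^\rho$ lies in $G_\rho$ and has image
$1\otimes a_0^\rho$ in $G_\rho/G_{\rho-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle $z$ is a map $S^{m+1}\to W(\cC)$, that is, an algebra map
$\cO(S^{m+1})\to\cC$. It preserves weights if we give elements of order $\rho$
weight $\rho s$. Put
\[\cC[y]=\cC\otimes_{\cO(S^{m+1})}\cO(D^m),\]
and let $y$ correspond to the tautological map $D^m\to W(\cC[y])$. This gives (1).

Split $D^m\to S^m$ in each degree $r$. This identifies $\cC[y]^r$ with the
polynomial ring $\cC^r\otimes P_m^r$. Let $G_\rho^r$ consist of the elements of
order at most $\rho$ in the new variables. A cosimplicial structure map sends the
Witt vector attached to a basis element of $(S^m)^r$ to a sum $\omega+\gamma$. Here
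$\omega$ is its image under the structure map of $P_m$, and $\gamma$ has
components in $\cC$. The components of $\omega+\gamma$ are
\[\omega_0+\gamma_0\qquad\text{and}\qquad
\omega_1+\gamma_1-\sigma(\omega_0,\gamma_0).\]
Since $\sigma$ has degree less than $p$ in its first variable, these agree with
$\omega_0$ and $\omega_1$ up to terms of lower order. So the $G_\rho$ are
cosimplicial submodules with the stated quotients. In degree $m$ the new variables
are the components of $y$, which gives (3).
\end{proof}

\begin{lemma}
\label{hurewicz}
Let $m\ge1$. Then $H^0(P_m)=k$, and $H^i(P_m)=0$ for $0<i<m$. The elements
$a_0^{p^\ell}$, for $\ell\ge0$, form a basis of $H^m(P_m)$.
\end{lemma}

\begin{proof}
We have $P_m^r=k$ for $r<m$ and $P_m^m=k[a_0,a_1]$. This proves the first two
claims. It also identifies $H^m(P_m)$ with the space of polynomial functions $f$ on
$W$ such that $f(0)=0$ and
\[\sum_{i=0}^{m+1}(-1)^if(g_i)=0\quad\text{whenever}\quad
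\sum_{i=0}^{m+1}(-1)^ig_i=0,\]
where the $g_i$ are Witt vectors over any $k$-algebra. Taking $g_1=g_0+g_2$ and the
other $g_i$ zero shows that these are exactly the additive functions.

If $f$ is additive, then $f(0,a_0^p)=f(p\cdot(a_0,a_1))=0$. So the polynomial
$f(0,a_1)$ is zero, and $f(a_0,a_1)=f(a_0,0)$. Hence $f$ is an additive polynomial
in $a_0$, that is, a linear combination of the $a_0^{p^\ell}$.
\end{proof}

\subsection{A cosimplicial algebra that receives $T$}

Let $\Cech$ be the \v{C}ech cosimplicial algebra of the standard affine cover of
$\Spec A\setminus V(\x)$, so that
\[\Cech^r=\prod_{1\le i_0,\ldots,i_r\le d}A_{x_{i_0}\cdots x_{i_r}}.\]
We have $H^0(\Cech)=A$ and $H^i(\Cech)=0$ for $0<i\le d-2$. In each $\Cech^r$, the
elements $\x$ generate the unit ideal.

\begin{prop}
\label{model}
There are maps of cosimplicial algebras $\Cech\to\cC_0\to\cC$ with the following
properties.
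\begin{enumerate}
\item $H^0(\cC_0)=A$, and $H^i(\cC_0)=0$ for $0<i<d-2$. The $A$-module
$H^{d-2}(\cC_0)$ is free with a homogeneous basis.
\item $\cC$ is obtained from $\cC_0$ by finitely many applications of
Lemma~\ref{adjoin}, each with weight $s\ge0$.
\item There is a map of graded $A$-algebras $T\to H^0(\cC)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(K_\bullet,\partial)$ be the Koszul complex over $W(A)$ on
$[x_1^d],\ldots,[x_d^d]$, with the basis of $K_j$ in weight $jd$. On
$K_\bullet\otimes_{W(A)}NW(\Cech)$, the maps $\partial$ and $\delta$ commute.

Let $J^r\subseteq W(\Cech^r)$ be the ideal of all $V(a)$ with $a\in N^r\Cech$. In
$W(\Cech^r)$ we can write $1=\sum_i[x_i^d]\epsilon_i$ with the $\epsilon_i$ of
weight $-d$, because some $x_i$ is a unit in each factor of $\Cech^r$. So
$K_\bullet\otimes J^r$ has a contracting homotopy that preserves weights. Since
$c\in J^0$ and $\delta c=0$, we can choose successively
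$b_j\in K_j\otimes J^{j-1}$, all of the same weight as $c$, with
\[\partial b_1=c,\qquad \partial b_j=\delta b_{j-1}\quad(2\le j\le d).\]
We have $\partial\delta b_d=0$, and $\partial$ is injective on $K_d\otimes J^d$, so
$\delta b_d=0$. The coefficients of $b_j$ in the basis of $K_j$ have weight
$d(d-1-j)$. This is negative only for $j=d$.

Regard $b_d$ as a cocycle in $N^{d-1}W(\Cech)$. Use Lemma~\ref{adjoin} to form
$\cC_0=\Cech[y_d]$ with $\delta y_d=b_d$. Let $\alpha$ be the first component of
$y_d$. The first component of $b_d$ is zero, so $\alpha\in N^{d-2}\cC_0$ is a
cocycle. Frobenius is a cosimplicial ring map, so every $\alpha^{p^\ell}$ is a
normalized cocycle as well.

By Lemma~\ref{hurewicz} and the K\"unneth formula, for $\rho\ge1$ the quotient
$G_\rho/G_{\rho-1}=\Cech\otimes P_{d-2,\rho}$ has no cohomology in degrees below
$d-2$. Its cohomology in degree $d-2$ is zero unless $\rho$ is a power of $p$. In
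that case it is a free $A$-module of rank one, generated by the image of the
cocycle $\alpha^\rho$. The long exact sequences now give (1), with the classes of
the $\alpha^{p^\ell}$ as a basis.

Next we define $y_j\in K_j\otimes N^{j-2}W(\cC)$ for $j=d-1,\ldots,2$, enlarging
$\cC_0$ as we go, so that
\[\delta y_j=b_j-\partial y_{j+1}.\]
With $y_{d+1}=0$, this equation holds for $j=d$. If it holds for $j+1$, then
\[\delta(b_j-\partial y_{j+1})
=\partial b_{j+1}-\partial(b_{j+1}-\partial y_{j+2})=0.\]
So for $j\ge2$ we can obtain $y_j$ by applying Lemma~\ref{adjoin} to each
coefficient of $b_j-\partial y_{j+1}$. These coefficients have weight
$d(d-1-j)\ge0$. Let $\cC$ be the final algebra. Then (2) holds.

The same calculation with $j=1$ shows that $U=b_1-\partial y_2$ is a cocycle of
degree $0$. Its $d$ coefficients therefore lie in $W(H^0(\cC))$, and they have
weight $d(d-2)$. The identity $\partial U=c$ is \eqref{wittequation}, which proves
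(3).
\end{proof}

\subsection{Tensor powers in place of symmetric powers}

\begin{defn}
A cosimplicial vector space $X$ is \textit{admissible} if, for every $i\le d-2$,
the space $H^i(X)$ has no nonzero elements of negative weight.
\end{defn}

\begin{remark}
\label{stable}
Extensions and increasing unions of admissible objects are admissible. If $X$ is
admissible and $Y$ is concentrated in nonnegative weights, then $X\otimes Y$ is
admissible by the K\"unneth formula.
\end{remark}

The algebra $\cC_0$ is not admissible, because $\alpha^{p^\ell}$ has weight
$-dp^\ell$. The following proposition repairs this. It is the step that gives up
commutativity, and the step for which we need $d\ge5$.

\begin{prop}
\label{tensor}
There is an admissible cosimplicial associative $\cC$-algebra $\cK$ that contains
$\cC$.
\end{prop}

\begin{proof}
Put $m=d-2$. Let $E$ be the graded vector space spanned by a homogeneous $A$-basis
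of $H^m(\cC_0)$. Representing cocycles give a map
$\cC_0\otimes E\otimes_\Z S^m\to\cC_0$. Let $\cN$ be its pushout along the inclusion
into $\cC_0\otimes E\otimes_\Z D^{m-1}$. We have a termwise split exact sequence of
cosimplicial $\cC_0$-modules
\[0\to\cC_0\to\cN\to\cC_0\otimes Q\to0,\qquad Q=E\otimes_\Z S^{m-1}.\]
Now $H^i(\cC_0\otimes Q)=H^{i-m+1}(\cC_0)\otimes E$. By
Proposition~\ref{model}(1), for $i\le m$ this is zero unless $i=m-1$. For $i=m-1$
it is $A\otimes E$, and the connecting map to $H^m(\cC_0)$ is an isomorphism by
construction. Hence $H^0(\cN)=A$, and $H^i(\cN)=0$ for $0<i\le m$.

Let $e\in\cN$ be the image of $1$. Form termwise the quotient of the tensor algebra
\[\cK_0=\Tens_{\cC_0}(\cN)/(1-e).\]
In degree $r$, this is the free associative $\cC_0^r$-algebra on a basis of $Q^r$.
It is filtered by the images of the tensor powers of $\cN$. The filtration begins
with $\cC_0\subseteq\cN$, and its $\rho$th quotient is
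$\cC_0\otimes Q^{\otimes\rho}$. The cohomology of $Q^{\otimes\rho}$ is concentrated
in degree $\rho(m-1)$. For $\rho\ge2$ we have
\begin{equation}
\label{range}
\rho(m-1)\ge2(d-3)\ge d-1.
\end{equation}
So $\cK_0/\cN$ has no cohomology in degrees at most $d-2$, and
$H^i(\cK_0)=H^i(\cN)$ in that range. In particular, $\cK_0$ is admissible.

Put $\cK=\cK_0\otimes_{\cC_0}\cC$. Each term of $\cK$ is a free associative algebra
over the corresponding term of $\cC$, so $\cC\subseteq\cK$. Let $\cC'\to\cC'[y]$ be
one of the steps in Proposition~\ref{model}(2), and let
$\cK'=\cK_0\otimes_{\cC_0}\cC'$. The filtration in Lemma~\ref{adjoin} is termwise
split. So it induces a filtration of $\cK'\otimes_{\cC'}\cC'[y]$ whose quotients
have the form $\cK'\otimes Y$, with $Y$ concentrated in nonnegative weights. By
Remark~\ref{stable} and induction on the number of steps, $\cK$ is admissible.
\end{proof}

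\subsection{The module}

\begin{lemma}
\label{module}
There is an admissible cosimplicial left $\cK$-module $\cM$ that contains $\cK$ and
satisfies $H^j(\cM)=0$ for $1\le j\le d-2$.
\end{lemma}

\begin{proof}
Let $\cM_0=\cK$, and suppose that we have constructed an admissible module $\cM_n$.
Take a homogeneous normalized cocycle that represents a nonzero class in
$H^j(\cM_n)$, where $1\le j\le d-2$. Its weight $s$ is nonnegative. It defines a
$\cK$-linear map $\cK\otimes_\Z S^j\to\cM_n$, where $S^j$ is placed in weight $s$.
In the pushout along $\cK\otimes_\Z S^j\to\cK\otimes_\Z D^{j-1}$, the cocycle becomes
a coboundary.

Let $\cM_{n+1}$ be obtained by doing this for all such cocycles at once. Then
$\cM_n\subseteq\cM_{n+1}$, and the quotient is a direct sum of modules
$\cK\otimes_\Z S^{j-1}$ with $S^{j-1}$ in nonnegative weight. By
Remark~\ref{stable}, $\cM_{n+1}$ is admissible. The union $\cM=\bigcup_n\cM_n$ has
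the required properties.
\end{proof}

\begin{thm}
\label{main}
Let $T$ be the ring of Definition~\ref{ring}. It is a graded complete intersection
and a unique factorization domain. The sequence $x_1,\ldots,x_d$ is regular on a
nonnegatively graded $T$-module, but is not regular on any $T$-algebra.
\end{thm}

\begin{proof}
By Propositions~\ref{ufd} and \ref{noalgebra}, we only need the module. Let $\cM$
be as in Lemma~\ref{module}, and put $M=H^0(\cM)$. This is a graded $T$-module by
Proposition~\ref{model}(3). It is nonzero because it contains $1\in\cK$, and it is
nonnegatively graded because $\cM$ is admissible. By Lemma~\ref{standard}(2), it
suffices to show that $H_1(\x;M)=0$.

Each $\cM^r$ is a module over $\Cech^r$, where $\x$ generates the unit ideal. So the
Koszul complex of $\x$ on $\cM^r$ is exact. The double complex formed by these
Koszul complexes has only $d+1$ nonzero columns, and thus gives a spectral sequence
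\[E_2^{i,j}=H_i\bigl(\x;H^j(\cM)\bigr)\Longrightarrow0,\qquad
d_r:E_r^{i,j}\to E_r^{i-r,\,j-r+1}.\]
No nonzero differential leaves $E_r^{1,0}$ for $r\ge2$. The differential that
enters it comes from a subquotient of $H_{r+1}(\x;H^{r-1}(\cM))$. This module is
zero for $2\le r\le d-1$ by Lemma~\ref{module}, and it is zero for $r\ge d$ because
the Koszul complex has length $d$. Hence
$H_1(\x;M)=E_2^{1,0}=E_\infty^{1,0}=0$.
\end{proof}

Following \cite{Di07}, an algebra over a local ring is called a \textit{seed} if it
maps to a big Cohen-Macaulay algebra.

\begin{corollary}
Let $R=k[[x_1,\ldots,x_d]]$, where $k$ has characteristic $p>0$ and $d\ge5$. There
is a finitely generated $R$-algebra $S$ that is not a seed, although some
$S$-module is a big Cohen-Macaulay module over $R$.
\end{corollary}

\begin{proof}
Let $S=R\otimes_AT$. It is not a seed, by Proposition~\ref{noalgebra}. The
$(\x)$-adic completion of the module $M$ of Theorem~\ref{main} is an $S$-module on
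which $\x$ is regular. Since it is complete, every system of parameters of $R$ is
regular on it \cite[Theorem~8.5.1 and Corollary~8.5.3]{BH93}.
\end{proof}

\begin{remark}
When $d=4$, inequality \eqref{range} fails, and the tensor square of $Q$ contributes
cohomology of negative weight in degree $d-2$. So our construction does not apply.
The obstruction in Proposition~\ref{noalgebra} also disappears over $\mathbb{Q}$,
where the additive group of Witt vectors of length two is a product of two copies of
the additive group. We do not know whether the two kinds of latent regular sequence
agree for $d=4$, or for $\mathbb{Q}$-algebras and $d\ge4$.
\end{remark}

\end{document}
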